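# Spatial Dependence Without Spatial Weights: Minimax Estimation from a Single Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moran's index, APLE, RESAPLE and likelihood estimators of the spatial dependence parameter $\rho$ all require a weight matrix $W$. Existing methods for unknown $W$ use replicated data or confine $W$ to a family of low complexity. We show that $\rho$ can be estimated from one map when only the candidate neighbours of each unit are known and every weight is a free parameter. For regression with conditional autoregressive errors, a closed-form estimator has error of order $n^{-1/2}(\log n)^{(d-1)/4}$, where $d$ is the number of neighbours, and it yields asymptotically valid confidence intervals. On the rook, hexagonal and queen lattices we prove that no estimator can lower the exponent of the logarithm. For the spatial error model with unknown weights and variances, the answer depends on the lattice: $\rho$ is uniformly consistently estimable under rook contiguity and is not identified under queen contiguity. For the spatial lag model with a smooth error law of unknown form, we attain the parametric rate up to logarithms.

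**Keywords:** Spatial Autocorrelation; Unknown Weight Matrix; Incidental Parameters; Minimax Rate

## 1. Introduction

Autoregressive models for areal data describe dependence through a scalar $\rho$ and a row-standardised weight matrix $W$. When $W$ is given, estimation of $\rho$ is well understood. Likelihood theory is available (Lee, 2004), as are closed-form statistics such as Moran's index (Moran, 1950), APLE (Li et al., 2007) and root estimators (Jin and Lee, 2012). Khan and Franklin (2026) recently added RESAPLE, a one-step restricted likelihood estimator built from regression residuals.

The weak point of these methods is $W$ itself. An analyst can often say which units might interact, but seldom how strongly. This is a central criticism of the field (Pinkse and Slade, 2010; Gibbons and Overman, 2012). Khan and Franklin rank candidate matrices by their information at $\rho=0$, and they leave a systematic treatment of the choice as an open problem.

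Earlier work on unknown weights takes one of two routes. The first uses replication, through long panels (Lam and Souza, 2020; de Paula et al., 2025), repeated fields (Christensen and Hoff, 2024) or many independent small networks (Lewbel et al., 2023). Blume et al. (2015) obtain identification from the zeros of $W$, but they take the reduced form as known.

The second route restricts $W$. The weights may be a smooth function of distance (Pinkse et al., 2002; Gupta et al., 2026), or their logarithms may be expanded in a small basis so that one realisation suffices (Christensen and Eidsvik, 2024). For Ising models, Dagan et al. (2021) bound the single-sample error by the metric entropy of the class of interaction matrices. With a free weight on each edge that entropy has order $n$, and such bounds do not give consistency.

In this article we show that $\rho$ can be estimated with neither replication nor a model for the weights, even when the unknowns outnumber the observations. To our knowledge, these are the first such results for a single cross-section. Our main theorem determines the cost of not knowing $W$ in the conditional autoregression. On the standard lattices with $d=4$, $6$ or $8$ neighbours, the minimax rate is
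$$n^{-1/2}(\log n)^{(d-1)/4+o(1)}.$$
Root-$n$ estimation is therefore impossible, but only by a power of a logarithm.

The starting observation is that when all neighbours of a unit take the same value, its spatial lag equals that value whatever the weights are. We call such a configuration a *tie*. Near-ties are common enough to estimate $\rho$, and our lower bound shows that they hold essentially all the information about it.

Identification on a set of probability zero is familiar in econometrics (Manski and Tamer, 2002; Khan and Tamer, 2010). We exploit it with flat-top kernels (Politis and Romano, 1999). Band-limited kernels of this kind are known to give nearly parametric rates for Gaussian mixtures (Kim and Guntuboyina, 2022). For the lower bound we treat the weights as incidental parameters (Neyman and Scott, 1948) and develop a quantitative version, for dependent data, of the conditional score argument of Lindsay (1983).

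Section 2 sets out the models. Section 3 defines the estimator for the conditional autoregression, and Section 4 gives the matching lower bound. Sections 5 and 6 treat the spatial error and spatial lag models, and Section 7 concludes. Proofs are in the appendices.

## 2. Models and Background

### 2.1 Notation for the Candidate Graph

Let $G$ be a known undirected graph on $n$ units. Unit $i$ has neighbour set $N_i$ and degree $d_i=|N_i|$. We assume that $1\le d_i\le\Delta$ and that each ball of radius $r$ contains at most $(1+r)^\Delta$ units.

A weight matrix $W$ is nonnegative, with zero diagonal and unit row sums. It is *supported on $G$* if $w_{ij}=0$ whenever $j\notin N_i$. Weights on the edges of $G$ may be zero, so $G$ only needs to contain the true neighbours. We write $R=I_n-\rho W$ and assume $|\rho|\le\bar\rho<1$.

Our main examples have vertex set $\{1,\dots,m\}^2$, with $n=m^2$. The *rook* lattice has neighbour offsets $\pm(1,0),\pm(0,1)$. The *hexagonal* lattice, which is the contiguity graph of hexagonal cells, adds $\pm(1,1)$. The *queen* lattice further adds $\pm(1,-1)$.

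### 2.2 The Error Models

We observe $Z=X\beta+U$, where $X$ is any fixed $n\times p$ matrix with $p\le n^\eta$ and $\eta<1/2$. Let $P_X$ be the orthogonal projector onto its column space, and let $e=(I_n-P_X)Z$ be the residual vector. The errors satisfy $U\sim N(0,Q^{-1})$. Write $\Pi=\operatorname{diag}(\pi_1,\dots,\pi_n)$ for unknown precisions $\pi_i\in[\kappa^{-1},\kappa]$.

In the **conditional autoregression** (CAR) of Besag (1974), there are unknown symmetric affinities $a_{ij}\ge0$ with $a_{ii}=0$, and
$$\pi_i=\sum_ja_{ij},\qquad w_{ij}=a_{ij}/\pi_i,\qquad Q=\Pi R.$$
Given the other errors, $U_i$ then has mean $\rho(WU)_i$ and variance $1/\pi_i$.

In the **spatial error model** (SEM), $W$ is any weight matrix supported on $G$, and
$$U=\rho WU+\epsilon,\qquad \epsilon\sim N(0,\Pi^{-1}),\qquad Q=R^\top\Pi R.$$

All asymptotic statements are uniform: they hold along every sequence of graphs, designs and parameters meeting the stated conditions. The letters $c,C$ denote positive constants that depend only on the fixed quantities in those conditions.

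### 2.3 The Kernel

Fix an even Schwartz function $K$ whose Fourier transform takes values in $[0,1]$, equals one on $[-1,1]$ and vanishes outside $[-2,2]$. For $s\in\mathbb R^k$ put
$$K_b(s)=\prod_{j=1}^k bK(bs_j),$$
with an empty product equal to one. Except in Section 6, we take $b=b_0\sqrt{\log n}$ for a sufficiently large constant $b_0$.

## 3. The Tie-Weighted Estimator

### 3.1 Defining the Estimator

For $u\in\mathbb R^n$, let $\bar u_i$ be the unweighted mean of $u$ over $N_i$. Let $s_i(u)\in\mathbb R^{d_i-1}$ be a fixed set of orthonormal contrasts among the values $(u_j)_{j\in N_i}$. Unit $i$ has a tie exactly when $s_i(u)=0$. If $W$ is supported on $G$, the CAR model gives
$$\mathbb E[U_i\mid \bar U_i,\ s_i(U)=0]=\rho\,\bar U_i,$$
and the weights have disappeared.

We therefore regress each residual on the mean of its neighbours, giving most weight to near-ties. For a fixed set $\mathcal I$ of units, let $\omega_i=K_b(s_i(e))$ and define
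$$\hat\rho_{CAR}=\frac{\sum_{i\in\mathcal I}\omega_i\bar e_ie_i}{\sum_{i\in\mathcal I}\omega_i\bar e_i^2},
\qquad
\widehat{\mathrm{se}}=\frac{\big\{\sum_{i\in\mathcal I}\omega_i^2\bar e_i^2(e_i-\hat\rho_{CAR}\bar e_i)^2\big\}^{1/2}}{\sum_{i\in\mathcal I}\omega_i\bar e_i^2}.$$
The estimator is a weighted slope in the Moran scatterplot with its axes exchanged. It takes $O(n)$ operations once the residuals are available.

### 3.2 Properties of the Estimator

The following result allows some weight to fall outside $G$.

**Theorem 3.1.** *In the CAR model, let $\mathcal I$ contain at least $\alpha n$ units, each of degree at most $d$, where $\alpha>0$ is fixed. Put $\tau=\max_{i\in\mathcal I}\sum_{j\notin N_i}w_{ij}$.*

1. *We have $|\hat\rho_{CAR}-\rho|\le2\tau+O_p\big(n^{-1/2}(\log n)^{(d-1)/4}\big)$.*
2. *If $W$ is supported on $G$ and the units of $\mathcal I$ are at graph distance at least four from one another, then $(\hat\rho_{CAR}-\rho)/\widehat{\mathrm{se}}$ converges in distribution to $N(0,1)$.*

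Greedy thinning turns any admissible $\mathcal I$ into a set satisfying the separation condition, with a smaller $\alpha$.

**Remark 3.2.** The weighting is essential. Taking $\omega_i=1$ gives the least squares estimator of Besag (1975) for equal weights. On the rook lattice, let the affinities be one on horizontal edges and zero on vertical edges. Away from the boundary, the rows are independent AR(1) series whose coefficient $\varphi$ satisfies $\rho=2\varphi/(1+\varphi^2)$. The unweighted slope tends to $4\varphi/(2+\varphi^2)$, which is $8/9$ when $\rho=4/5$.

**Remark 3.3.** Consistency does not require a known support. Suppose that $\tau$ tends to zero, uniformly in $n$, as the candidate neighbourhoods are enlarged. By the first part of the theorem, enlarging them sufficiently slowly with $n$ gives a uniformly consistent estimator.

## 4. The Cost of Not Knowing $W$

The logarithm in Theorem 3.1 is unavoidable, even when $\beta$ is known and every affinity is known to within a factor of two.

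**Theorem 4.1.** *Let $G$ be the rook, hexagonal or queen lattice, with $d=4$, $6$ or $8$ respectively. Fix $0<|\rho_0|<1$ and $\gamma<(d-1)/4$, and put $\delta_n=n^{-1/2}(\log n)^\gamma$. Consider CAR models with $a_{ij}\in[1,2]$ on the edges of $G$ and $a_{ij}=0$ elsewhere.*

*There is a mixture of these models with $\rho=\rho_0$, and another with $\rho=\rho_0+\delta_n$, whose total variation distance tends to zero. Consequently, every estimator $\hat\rho$ satisfies*
$$\liminf_{n\to\infty}\ \sup_{\rho\in\{\rho_0,\rho_0+\delta_n\}}\ \sup_{(a_{ij})}\ \mathbb P\big(|\hat\rho-\rho|\ge\delta_n/2\big)\ge\tfrac12 .$$

Theorems 3.1 and 4.1 together give our main result.

**Corollary 4.2.** *For CAR models supported on these lattices, with $\bar\rho>0$ and $\kappa\ge16$, the minimax rate for $\rho$ is $n^{-1/2}(\log n)^{(d-1)/4+o(1)}$. The exponent is $3/4$ for the rook lattice, $5/4$ for the hexagonal lattice and $7/4$ for the queen lattice.*

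To see where the exponent comes from, define the edge energies
$$T^\rho_{jk}(u)=\tfrac12(u_j^2+u_k^2)-\rho u_ju_k .$$
The CAR density is proportional to $\exp(-\sum_{jk}a_{jk}T^\rho_{jk})$, where the sum is over edges. Changing the mixing law of the affinities can thus imitate any part of the score for $\rho$ that is a smooth function of the energies. The proof shows that this imitation works down to a resolution $h\approx(\log n)^{-1/2}$.

Generically, the energies determine the field up to a global sign, and so they determine the score. At a tie with common value $t$ this fails, because replacing $u_i$ by $2\rho t-u_i$ changes no energy. A fraction of order $h^{d-1}$ of the units lie within $h$ of a tie, and the remaining information is about $nh^{d-1}$. The main work is to prove that no other configurations contribute more.

## 5. The Spatial Error Model

In the SEM, the conditional mean of $U_i$ also involves the equations of its neighbours. If $G$ has no triangles, first-order and second-order effects occupy different entries of $Q$:
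$$\sum_{j\in N_i}Q_{ij}=-\rho\{\pi_i+(W^\top\pi)_i\},\qquad
\sum_{j\notin N_i}Q_{ij}=\pi_i+\rho^2(W^\top\pi)_i. \tag{1}$$
The second sum includes $j=i$. Over a large region, $\pi$ and $W^\top\pi$ have almost the same total. The totals of the two sides of (1) then have a ratio close to $-2\rho/(1+\rho^2)$.

Partition the units into cells $\mathcal C$ of size at most $\ell$. Let $B=B(\mathcal C)$ be the set of units within distance two of $\mathcal C$, and define
$$\hat\Gamma_1=\sum_{\mathcal C}\sum_{i\in\mathcal C}\sum_{j\in N_i}\partial_i\partial_jK_b(e_B),\qquad
\hat\Gamma_0=-\sum_{\mathcal C}\sum_{i\in\mathcal C}\sum_{j\in B\setminus N_i}\partial_i\partial_jK_b(e_B).$$
Let $\hat\rho_{SEM}$ be the value $r\in[-\bar\rho,\bar\rho]$ for which $2r/(1+r^2)$ is closest to $\hat\Gamma_1/\hat\Gamma_0$. Its bias is governed by the imbalance
$$\iota=\max_{\mathcal C}\left|\frac{\sum_{i\in\mathcal C}(W^\top\pi)_i}{\sum_{i\in\mathcal C}\pi_i}-1\right|.$$

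**Theorem 5.1.** *In the SEM, suppose that $G$ has no triangles and $1\le\ell\le c\log n/\log\log n$ for a small constant $c$. Then*
$$|\hat\rho_{SEM}-\rho|\le C\iota+O_p\big(n^{-1/2}(\log n)^{C\ell}\big).$$
*In particular:*

1. *If $W^\top\pi=\pi$, cells of one unit give error $O_p(n^{-1/2}(\log n)^C)$.*
2. *On the rook lattice, with no balance condition on $W$ or $\pi$, suitable rectangular cells give error $O_p(\sqrt{\log\log n/\log n})$.*

The first case includes doubly stochastic weights with equal variances. It also includes row-standardised symmetric affinities with variances inversely proportional to the row totals, the scaling used by Wall (2004). Triangles change the answer.

**Theorem 5.2.** *Let $G$ be the hexagonal or queen lattice, with $m$ divisible by six. For each $\rho\in(0,1)$ there is a $\rho'\in(\rho,1)$, not depending on $n$, such that two SEMs with these parameters give the same law of $Z$. Both have equal innovation variances and doubly stochastic weights supported on $G$. Hence no estimator is uniformly consistent.*

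For example, $\rho=3/5$ cannot be distinguished from $\rho'=5/8$.

## 6. The Spatial Lag Model

Now suppose that
$$Z=\rho WZ+V,\qquad V_i=x_i^\top\beta+\epsilon_i,$$
where $W$ is a nonrandom weight matrix supported on $G$. The pairs $(x_i,\epsilon_i)$ are i.i.d. with a fixed unknown law. Choose a bounded function $\psi$ and put $Y_i=\psi(x_i)$. Define
$$\phi(\xi)=|\mathbb E\exp(\mathrm i\xi V_1)|+|\mathbb E\,Y_1\exp(\mathrm i\xi V_1)|,\qquad
\zeta(b)=\int_{|\xi|\ge b}(1+|\xi|)\phi(\xi)\,d\xi .$$

Given $Z$, the mean of $Y_i$ is a function of $Z_i-\rho(WZ)_i$. At a tie this becomes a single-index regression that does not involve $W$. Following the density-weighted derivative idea of Powell et al. (1989), set
$$\hat q_k(y,t)=\frac1n\sum_{i=1}^nY_i^k\,K_b\big(y-Z_i,\ t\mathbf 1-Z_{N_i}\big),\qquad k=0,1.$$
Let $(\hat J_y,\hat J_t)=\hat q_0\nabla\hat q_1-\hat q_1\nabla\hat q_0$. With $\nu$ the standard Gaussian measure on $\mathbb R^2$, define
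$$\hat\rho_{LAG}=-\int\hat J_y\hat J_t\,d\nu\Big/\int\hat J_y^2\,d\nu .$$

**Theorem 6.1.** *Suppose that $\mathbb EV_1^2<\infty$, $\operatorname{Cov}(Y_1,V_1)\ne0$ and $\zeta(0)<\infty$, and that the continuous density of $V_1$ is everywhere positive. If $b\to\infty$ and $b^{2\Delta+5}=o(\sqrt n)$, then*
$$\hat\rho_{LAG}-\rho=O_p\big(n^{-1/2}b^{2\Delta+5}+\zeta(cb)\big).$$
*If $\phi$ decays exponentially, taking $b$ to be a large multiple of $\log n$ gives error $O_p(n^{-1/2}(\log n)^{2\Delta+5})$.*

Exponential decay holds for Gaussian, logistic and finite-variance Student errors that are independent of the covariates. The covariates may be discrete, and $G$ may contain triangles.

## 7. Conclusion

The strength of spatial dependence can be recovered from a single map without estimating the weights. In the conditional autoregression on the standard lattices, a closed-form residual statistic attains the best possible power of $\log n$. In the lag model, logarithmic losses suffice under smooth errors. In the spatial error model, estimability depends on the candidate graph.

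Several questions remain. We do not claim that the rates in Theorems 5.1 and 6.1 are optimal, and the rate for the unbalanced SEM is slow. Corollary 4.2 leaves a factor $(\log n)^{o(1)}$ undetermined. Finally, our results are asymptotic, and near-ties become rare as the degree grows. The choice of $b$ in moderate samples needs a numerical study, which we have not carried out.

## Appendix A. Further Discussion of Section 2

If $W$ is supported on $G$, the Neumann series gives
$$|(R^{-1})_{jk}|\le\bar\rho^{\,\operatorname{dist}(j,k)}/(1-\bar\rho). \tag{2}$$
By the growth condition, the absolute row and column sums of $R^{-1}$ are bounded, as are those of $R$. The eigenvalues of $Q$ therefore lie in $[c,C]$ in the SEM. The same holds in the CAR model for any support, since $(1-\bar\rho)\Pi\preceq Q\preceq2\Pi$.

### A.1 Variances of Local Sums

The next lemma follows from a variance inequality of Ascolani et al. (2024). We include a direct proof.

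**Lemma A.1.** *Let $U$ have density proportional to $\exp(-\mathcal V)$, where $\mathcal V$ is smooth and $\lambda I\preceq\nabla^2\mathcal V\preceq\bar\lambda I$ with $\lambda>0$. Suppose that each $f_a\in L^2$ depends on at most $m$ coordinates, and each coordinate enters at most $k$ of these functions. Then*
$$\operatorname{Var}\Big(\sum_af_a(U)\Big)\le km(\bar\lambda/\lambda)\sum_a\mathbb Ef_a(U)^2 .$$

*Proof.* Let $\mathcal L_j=\partial_j^2-(\partial_j\mathcal V)\partial_j$ and $\mathcal L=\sum_j\mathcal L_j$. For $g\in C_c^\infty$, integration by parts gives
$$\mathbb E(\mathcal L_jg)^2=\mathbb E\{(\partial_j^2g)^2+(\partial_j^2\mathcal V)(\partial_jg)^2\},\qquad
\mathbb E(\mathcal Lg)^2=\mathbb E\{\|\nabla^2g\|_F^2+\nabla g^\top\nabla^2\mathcal V\,\nabla g\}.$$
Hence $\sum_j\mathbb E(\mathcal L_jg)^2\le(\bar\lambda/\lambda)\mathbb E(\mathcal Lg)^2$. Also, $\mathbb E[f_a\mathcal L_jg]=0$ unless $f_a$ depends on coordinate $j$. By Cauchy–Schwarz,
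$$\Big(\mathbb E\Big[\mathcal Lg\sum_af_a\Big]\Big)^2\le km\Big(\sum_a\mathbb Ef_a^2\Big)(\bar\lambda/\lambda)\,\mathbb E(\mathcal Lg)^2 .$$
The functions $\mathcal Lg$ are dense among the mean-zero functions in $L^2$ (Cordero-Erausquin et al., 2004), and the claim follows. ∎

### A.2 Smoothing Bias

**Lemma A.2.** *Let $Y$ be Gaussian in $\mathbb R^m$, with mean $\mu$ and covariance eigenvalues in $[\lambda,1/\lambda]$. Let $S$ be a subvector with density $p_S$, and let $b^2\ge(4/\lambda)\log n$.*

1. *If $m$ is bounded and $f$ is a product of two linear forms with bounded coefficients, then*
$$\big|\mathbb E[K_b(S)f(Y)]-p_S(0)\,\mathbb E[f(Y)\mid S=0]\big|\le C(1+\|\mu\|^2)/n .$$
2. *For any $m$, we have $|\mathbb E\,\partial_i\partial_jK_b(S)-\partial_i\partial_jp_S(0)|\le C^m/n$.*

*Proof.* For a Schwartz function $g$, Fourier inversion gives
$$\Big|\int K_b\,g-g(0)\Big|\le\int_{\|\xi\|>b}|\hat g(\xi)|\,d\xi .$$
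For the first claim take $g(s)=p_S(s)\mathbb E[f(Y)\mid S=s]$. Then $|\hat g(\xi)|\le C(1+\|\mu\|^2+\|\xi\|^2)\exp(-\lambda\|\xi\|^2/2)$. For the second, integrate by parts and take $g=\partial_i\partial_jp_S$. Then $|\hat g(\xi)|\le\|\xi\|^2\exp(-\lambda\|\xi\|^2/2)$. In each case, extract the factor $\exp(-\lambda b^2/4)\le1/n$ from the integral. ∎

### A.3 Replacing Errors by Residuals

**Lemma A.3.** *In either error model, let $F$ be a smooth even function on $\mathbb R^n$ with $\|\nabla^2F(u)\|_{op}\le\Xi(1+\|u\|_\infty^2)$. Then $F(e)-F(U)=O_p(p\,\Xi\log n)$.*

*Proof.* We have $e=U-P_XU$ and $\mathbb E\|P_XU\|^2\le Cp$. Both $\|U\|_\infty$ and $\|e\|_\infty$ are $O_p(\sqrt{\log n})$. The second-order Taylor remainder therefore has the stated order.

The linear term is at most $\|P_X\nabla F(U)\|\,\|P_XU\|$ in absolute value. Evenness gives $\mathbb E\nabla F(U)=0$. For each unit vector $v$, the Gaussian Poincaré inequality then gives
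$$\mathbb E(v^\top\nabla F(U))^2\le C\,\mathbb E\|\nabla^2F(U)v\|^2\le C\Xi^2\log^2n .$$
Summing over an orthonormal basis of the column space of $X$ completes the proof. ∎

## Appendix B. Further Discussion of Section 3

### B.1 Proof of Theorem 3.1, First Part

Let $F_1(e)$ and $F_0(e)$ be the numerator and denominator of $\hat\rho_{CAR}$. Both functions satisfy Lemma A.3 with $\Xi=Cb^{d+1}$. Replacing $e$ by $U$ thus changes them by $o_p(\sqrt n)$.

Write $s_i=s_i(U)$, with density $p_i$. The product of $p_i(s)$ with $\mathbb E[\bar U_i^2U_i^2+\bar U_i^4\mid s_i=s]$ is bounded. Each summand of $F_0(U)$ and $F_1(U)$ therefore has second moment at most $C\int K_b^2\le Cb^{d-1}$. By Lemma A.1, both sums have variance at most $Cnb^{d-1}$.

Put $v_i=p_i(0)\mathbb E[\bar U_i^2\mid s_i=0]\in[c,C]$ and $\theta_i=\mathbb E[U_i\mid U_{N_i}=\mathbf 1]$. Lemma A.2 gives
$$\mathbb EF_0(U)=\sum_{i\in\mathcal I}v_i+O(1),\qquad \mathbb EF_1(U)=\sum_{i\in\mathcal I}v_i\theta_i+O(1).$$

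For fixed $i$, the vector $f_j=\mathbb E[U_j\mid U_{N_i}=\mathbf 1]$ equals one on $N_i$ and satisfies $f_j=\rho(Wf)_j$ elsewhere. Considering its largest absolute coordinate shows that $\|f\|_\infty\le1$. It follows that
$$|\theta_i-\rho|=\Big|\rho\sum_{j\notin N_i}w_{ij}(f_j-1)\Big|\le2\tau .$$
Since $\sum_{i\in\mathcal I}v_i\ge cn$ and $b^{(d-1)/2}\asymp(\log n)^{(d-1)/4}$, the claim follows. ∎

### B.2 Proof of Theorem 3.1, Second Part

Let $B_i=\{i\}\cup N_i$, and let $\mathcal F$ be generated by the errors outside $\bigcup_{i\in\mathcal I}B_i$. These sets are disjoint and no edge joins two of them. Given $\mathcal F$, the vectors $U_{B_i}$ are therefore independent Gaussians with covariance eigenvalues in $[c,C]$. Their means $\mu_i$ satisfy $\sum_i\|\mu_i\|^2\le C\|U\|^2\le Cn$ with probability tending to one.

Put $\xi_i=K_b(s_i)\bar U_i(U_i-\rho\bar U_i)$. Given all errors except $U_i$, the mean of $U_i-\rho\bar U_i$ is a linear function of $s_i$. Lemma A.2 thus gives $\sum_i|\mathbb E[\xi_i\mid\mathcal F]|=O_p(1)$. Moreover,
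$$\operatorname{Var}(\xi_i\mid\mathcal F)\ge\kappa^{-1}\mathbb E[K_b(s_i)^2\bar U_i^2\mid\mathcal F]\ge c$$
whenever $\|\mu_i\|\le C$, because $K(0)>0$. For large $C$ this covers at least half of $\mathcal I$. Hence $\sigma_n^2=\sum_i\operatorname{Var}(\xi_i\mid\mathcal F)\ge cn$ with probability tending to one.

We also have $\sum_i\mathbb E\xi_i^4\le Cnb^{4d}=o(n^2)$. Conditionally on $\mathcal F$, Lyapunov's theorem shows that $\sum_i\xi_i/\sigma_n$ is asymptotically standard normal. Chebyshev's inequality shows that $\sum_i\xi_i^2/\sigma_n^2\to1$ in probability.

By Lemma A.3, $F_0(e)(\hat\rho_{CAR}-\rho)=\sum_i\xi_i+o_p(\sqrt n)$. Finally, put $\hat\xi_i=\omega_i\bar e_i(e_i-\hat\rho_{CAR}\bar e_i)$. The mean value theorem gives
$$\Big\{\sum_i(\hat\xi_i-\xi_i)^2\Big\}^{1/2}\le O_p\big((\log n)^C\big)\big(\|e-U\|+\sqrt n\,|\hat\rho_{CAR}-\rho|\big)=o_p(\sqrt n).$$
The result follows from Slutsky's theorem. ∎

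## Appendix C. Further Discussion of Section 4

We prove Theorem 4.1. We may take $\beta=0$. Write $T_{jk}=T^{\rho_0}_{jk}$ and fix $0<\varepsilon<1/10$. Constants may depend on $\varepsilon$ and $\rho_0$.

### C.1 Generic Recovery from the Energies

**Lemma C.1.** *Take two disjoint 4-cycles joined by an edge $jk$, and let $T(u)$ list the nine edge energies. There are complex polynomials $A_0,A_1$ such that $A_0(T(u))\not\equiv0$ and*
$$u_j^2A_0(T(u))=A_1(T(u))\quad\text{for all }u .$$

*Proof.* On a 4-cycle, the Jacobian determinant of the four energies is, up to sign,
$$\prod_{l\bmod4}(u_l-\rho_0u_{l+1})-\prod_{l\bmod4}(u_{l+1}-\rho_0u_l).$$
This polynomial is nonzero by unique factorisation, since $\rho_0^2\neq1$. Each variable is therefore algebraic over the field generated by the energies of its own cycle. In particular, $\mathbb C(u)$ is a finite extension of $\mathbb C(T)$.

Consider any embedding of $\mathbb C(u)$ into its algebraic closure that fixes $\mathbb C(T)$. Let $f,g$ be the images of $u_j,u_k$. The partial derivatives extend uniquely to commuting derivations of the closure. Since $f$ is algebraic over the variables of the cycle containing $j$, we have $\partial_kf=0$. Likewise $\partial_jg=0$.

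The embedding fixes $T_{jk}$, so $\frac12(f^2+g^2)-\rho_0fg=T_{jk}(u)$. Writing $f'=\partial_jf$ and $g'=\partial_kg$, we obtain
$$f'(f-\rho_0g)=u_j-\rho_0u_k,\qquad g'(g-\rho_0f)=u_k-\rho_0u_j .$$
Applying $\partial_k$ to the first equation gives $f'g'=1$, and hence $\partial_jf'=0$. Applying $\partial_j$ to the first equation then gives $f'^2=1$. Thus $f'=g'=\pm1$, and solving the two equations gives $f=\pm u_j$. Every embedding fixes $u_j^2$, so $u_j^2\in\mathbb C(T)$. ∎

In each of the three infinite lattices, every site $j$ has such a configuration within distance three. We use translates of one fixed configuration.

### C.2 Stable Recovery Outside a Small Set

Work in the infinite lattice, and call the graph distance from the origin the *level* of a site. Let $B$ be the set of sites of level at most $8J+4$, where $J$ is chosen below. Let $T(u)\in\mathbb R^q$ now list the energies of all edges within $B$. For small $h>0$, put $L=\log(1/h)$.

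**Lemma C.2.** *There is an integer $J$ such that, for all small $h$, some set $\mathcal G\subset[-L,L]^B$ has the following properties.*

1. *The Lebesgue measure of $[-L,L]^B\setminus\mathcal G$ is at most $h^{(d-1)(1-4\varepsilon)}$.*
2. *For each $u\in\mathcal G$ there is a holomorphic function $\Psi$ on the polydisc $\{z\in\mathbb C^q:\|z-T(u)\|_\infty<h\}$ with $|\Psi|\le2L^2$. It satisfies $\Psi(T(u'))=(u_0')^2$ for every real $u'$ such that $T(u')$ lies in the polydisc.*

*Proof.* We first recover the field on a ring around the origin, and then move inwards through one of $d-1$ wedges.

*Rings.* Call a site $j$ *anchored* if $|u_j|\ge h^\varepsilon$ and its denominator $A_0$ from Lemma C.1 has modulus at least $h^\varepsilon$. For a fixed nonzero polynomial $g$ of degree at most $r$ and $L\ge1$, the fraction of the cube $[-L,L]^8$ on which $|g|<s$ is at most $C_gs^{1/r}$ (Carbery and Wright, 2001). A given site therefore fails to be anchored on a fraction at most $Ch^{c_1\varepsilon}$ of the cube. Here $c_1>0$ does not depend on $J$.

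For $1\le r\le J$, let ring $r$ consist of the sites of levels $8r$ and $8r+1$. Whether all its sites are anchored depends only on levels $8r-3,\dots,8r+4$. These ranges are disjoint. The fraction of the cube on which no ring is fully anchored is thus at most $C_Jh^{Jc_1\varepsilon}$. Choose $J$ so that $Jc_1\varepsilon\ge d$.

*Wedges.* List the neighbours $v_1,\dots,v_d$ of the origin in angular order, with $v_{d+1}=v_1$. Each consecutive pair is a basis of $\mathbb Z^2$. Wedge $k$ consists of the sites $sv_k+s'v_{k+1}$ with integers $s,s'\ge0$, and such a site has level $s+s'$. Define
$$\Omega_k(u)=\prod_j\min\{1,|u_{j+v_k}-u_{j+v_{k+1}}|\},$$
where $j$ ranges over the sites of wedge $k$ with level below $8J$.

Taken over all $d$ wedges, the pairs $\{j+v_k,j+v_{k+1}\}$ at a given level are the consecutive pairs around one closed polygon. Omitting wedge $d$ leaves a path at each level. The differences appearing in $\Omega_1,\dots,\Omega_{d-1}$ are therefore linearly independent. Using them as coordinates gives
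$$\int_{[-L,L]^B}\prod_{k<d}\Omega_k(u)^{-(1-\varepsilon)}\,du\le CL^{|B|}.$$
By Markov's inequality, the set on which $\Omega_k<h^{1-3\varepsilon}$ for every $k<d$ has measure at most $CL^{|B|}h^{(d-1)(1-3\varepsilon)(1-\varepsilon)}$.

Let $\mathcal G$ be the set of points of the cube for which some ring is fully anchored and some $k<d$ has $\Omega_k\ge h^{1-3\varepsilon}$. The first claim follows because $(1-3\varepsilon)(1-\varepsilon)>1-4\varepsilon$.

*Recovery on a ring.* Fix $u\in\mathcal G$ and a fully anchored ring. For a site $j$ of that ring, $A_0$ does not vanish on the polydisc, and there
$$|A_1(z)/A_0(z)-u_j^2|\le L^Ch^{1-\varepsilon}.$$
Since $u_j^2\ge h^{2\varepsilon}$, this quotient has a holomorphic square root $\hat u_j(z)$ with $|\hat u_j(z)-u_j|\le L^Ch^{1-2\varepsilon}$.

Suppose that $z=T(u')$ lies in the polydisc, with $u'$ real. Then $u'_j=\pm\hat u_j(z)$, and $\hat u_j(z)$ has the sign of $u_j$. For adjacent sites $j,l$ of the ring, the identity $\rho_0u_ju_l=\frac12(u_j^2+u_l^2)-T_{jl}$ gives
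$$|u'_ju'_l-u_ju_l|\le L^Ch^{1-\varepsilon}<|u_ju_l| .$$
The ring is connected, so the same sign in $u'_j=\pm\hat u_j(z)$ applies at all its sites.

*Recovery through a wedge.* Choose $k$ with $\Omega_k(u)\ge h^{1-3\varepsilon}$. For a site $j$ in this wedge, put $j'=j+v_k$ and $j''=j+v_{k+1}$. Subtracting two energies gives
$$u_j=\frac{u_{j'}+u_{j''}}{2\rho_0}-\frac{T_{jj'}-T_{jj''}}{\rho_0(u_{j'}-u_{j''})}. \tag{3}$$
Use (3) to define $\hat u_j(z)$ one site at a time, from the ring down to the origin.

At $u$, the ratio $(T_{jj'}-T_{jj''})/(u_{j'}-u_{j''})$ has modulus at most $2L$. Suppose that the errors so far, including those in $z$, are at most $s\le|u_{j'}-u_{j''}|/4$. The next error is then at most
$$CLs/\min\{1,|u_{j'}-u_{j''}|\}.$$
Each factor of $\Omega_k$ is used at most once. By induction, every error bound, and its ratio to the next factor, is at most $L^Ch^{1-2\varepsilon}/\Omega_k\le L^Ch^\varepsilon$. This tends to zero, so all steps are valid.

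The recursion (3) is odd in the field values. Hence $\hat u_0(T(u'))=\pm u'_0$, and $\Psi=\hat u_0^2$ has the required properties. ∎

### C.3 Polynomial Approximation of the Score

Let $k_*$ be an integer bounding the number of translates of $B$ that contain a given edge. For a small constant $c_0>0$, put
$$D=\lfloor c_0\log n\rfloor,\qquad D_*=k_*D,\qquad h=D^{-1/2+\varepsilon}.$$
For $T\ge0$, define $x(T)=\exp(-T/D_*)$ and $y(T)=x(T)/(1+x(T))\in(0,\tfrac12]$. These maps act coordinatewise on vectors. Set
$$S_i(u)=\frac1{2\rho_0}\sum_{j\in N_i}\{1+y(T_{ij})\}(u_i^2-T_{ij}).$$
Summing over the units of $G$ gives
$$\sum_iS_i(u)=\sum_{jk}\{1+y(T_{jk})\}u_ju_k . \tag{4}$$

**Lemma C.3.** *For large $n$ there is a real polynomial $P$ in $q$ variables, of degree at most $D$ in each, with the following properties.*

1. *$|P|\le CL^2$ on $[0,\frac12]^q$.*
2. *$|P(y(T(u)))+S_0(u)|\le h^d$ for $u\in\mathcal G$.*
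3. *The absolute values of its coefficients sum to at most $n^{1/4}$.*

*Proof.* Take a smooth nonnegative partition of unity $(\chi_\nu)$ on $\mathbb R^q$, obtained by rescaling a fixed periodic one so that its supports have diameter at most $h/2$. For each support that meets $T(\mathcal G)$, choose a point of the intersection and its function $\Psi_\nu$ from Lemma C.2. Summing over these indices, define
$$F(z)=\sum_\nu\chi_\nu(z)\operatorname{Re}\Big[\frac1{2\rho_0}\sum_{j\in N_0}\{1+y(z_{0j})\}\{\Psi_\nu(z)-z_{0j}\}\Big].$$
Then $F(T(u))=S_0(u)$ on $\mathcal G$, and $F$ vanishes when $\|z\|_\infty>3L^2$. By Cauchy's estimates, its derivatives of order $r$ are bounded by $C_rL^2h^{-r}$.

In each coordinate substitute $4y-1=\cos\vartheta$, that is,
$$T=t(\vartheta)=D_*\log\frac{3-\cos\vartheta}{1+\cos\vartheta},\qquad|\vartheta|<\pi .$$
The resulting function $\tilde F(\vartheta)$ is even in each coordinate. It is supported where $\|\vartheta\|_\infty\le CL/\sqrt D$, so it extends smoothly and periodically. On this support, $|t^{(r)}|\le C_r(L\sqrt D)^r$ for all $r\geq1$. The chain rule gives
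$$\|\tilde F\|_{C^r}\le C_rL^2(L\sqrt D/h)^r .$$

Jackson's theorem provides a trigonometric polynomial of degree at most $D$ in each variable within uniform distance $C_rD^{-r}\|\tilde F\|_{C^r}$ of $\tilde F$ (Timan, 1963). This distance is at most $C_rL^{r+2}D^{-\varepsilon r}$, which is below $h^d$ for a large fixed $r$. After averaging over sign changes, the approximant is a polynomial in the variables $\cos\vartheta=4y-1$. Let $P$ be its negative. The first two claims follow.

The coefficients of $P$ in the product Chebyshev basis are at most $CL^2$. By the three-term recurrence, the $j$th Chebyshev polynomial in $4y-1$ has coefficients of total absolute value at most $11^j$. The total for $P$ is therefore at most $CL^2(D+1)^q11^{qD}$. This is below $n^{1/4}$ when $c_0$ is small. ∎

### C.4 A Path of Mixtures

Call unit $i$ *interior* if $i+B$ lies in the finite lattice. All but $O(\sqrt n)$ units are interior. For $0\le t\le\delta_n$, write $T^t_{jk}=T^{\rho_0+t}_{jk}(u)$, and define $x^t_{jk}$ and $y^t_{jk}$ accordingly. For interior $i$, let $P_i^t$ be $P$ evaluated at the variables $y^t_{jk}$ of the edges in $i+B$. For the other units put $P_i^t=0$.

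Let $p_t$ be the probability density proportional to
$$\tilde p_t(u)=\prod_{jk}\exp(-T^t_{jk})(1+x^t_{jk})^{D_*}\ \prod_i(1+tP_i^t).$$
Gibbs measures that are mixtures of Gaussian fields over their edge weights appear in a different context in Biskup and Spohn (2011).

**Lemma C.4.** *For large $n$ and $0\le t\le\delta_n$, the following hold.*

1. *The density $p_t$ is a mixture of CAR densities with parameter $\rho_0+t$ and edge affinities in $[1,2]$.*
2. *We have $cI\preceq-\nabla^2\log p_t\preceq CI$.*

*Proof.* For $0\le r\le D$, we have $y^r(1+x)^D=x^r(1+x)^{D-r}$. The coefficients of this polynomial lie between zero and those of $(1+x)^D$. Since $tn^{1/4}\le1$, Lemma C.3 shows that
$$(1+tP_i^t)\prod_{jk\subset i+B}(1+x^t_{jk})^D$$
is a polynomial in the $x^t_{jk}$ with nonnegative coefficients and degree at most $D$ in each.

Each edge belongs to at most $k_*$ of these products. Hence $\tilde p_t$ is a nonnegative combination of the functions
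$$\exp\Big\{-\sum_{jk}(1+r_{jk}/D_*)T^t_{jk}\Big\},\qquad0\le r_{jk}\le D_* .$$
Each of these is an unnormalised CAR density of the required form.

For the second claim, let $\Phi(T)=T-D_*\log(1+x(T))$. Then $\Phi'=1+y$ and $-x/D_*\le\Phi''\le0$, so $2T|\Phi''(T)|\le3/4$. Any nonnegative quadratic form $T$ satisfies $\nabla T\,\nabla T^\top\preceq2T\nabla^2T$. Therefore
$$\tfrac14\nabla^2T^t_{jk}\preceq\nabla^2\Phi(T^t_{jk})\preceq\tfrac32\nabla^2T^t_{jk}.$$
The sum of these Hessians over all edges has eigenvalues in $[c,C]$.

The first two derivatives of $u\mapsto y^t_{jk}$ are uniformly bounded. By Markov's inequality for polynomials, the first and second derivatives of $P$ on $[0,\frac12]^q$ are at most $CD^2L^2$ and $CD^4L^2$. The Hessian of $\sum_i\log(1+tP_i^t)$ thus has operator norm at most $CtD^4L^2$, which tends to zero. ∎

### C.5 Proof of Theorem 4.1

The Hessian bounds have two consequences. First, given the other coordinates, the conditional density of $U_{i+B}$ is at least its maximum times $\exp(-C\|v\|^2)$ at displacement $v$ from its mode. That maximum is therefore bounded, and so is the marginal density of $U_{i+B}$. Second, $p_t$ is even and strongly log-concave, so $\mathbb P_t(|U_j|>s)\le2\exp(-cs^2)$ (Bakry et al., 2014).

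Differentiation gives
$$\partial_t\log\tilde p_t=\sum_{jk}(1+y^t_{jk})u_ju_k+\sum_i\frac{P_i^t+t\,\partial_tP_i^t}{1+tP_i^t}.$$
Since $|u_ju_k|\le CT^t_{jk}$, we have $|\partial_ty^t_{jk}|\le C$, and hence $|\partial_tP_i^t|\le CD^2L^2$. Using (4), we can write $\partial_t\log\tilde p_t=\sum_ir_i$, where $r_i$ depends only on the sites of $G$ in $i+B$ and
$$|r_i-(S_i+P_i^0)|\le CtD^3\big(1+\|u_{\{i\}\cup N_i}\|^2\big).$$

For an interior unit, split the second moment of $S_i+P_i^0$ over $\mathcal G$, the rest of the cube, and the complement of the cube. Lemmas C.2 and C.3, with the density and tail bounds above, give
$$\mathbb E_t(S_i+P_i^0)^2\le h^{2d}+CL^4h^{(d-1)(1-4\varepsilon)}+C\exp(-cL^2).$$
Thus $\mathbb E_tr_i^2\le Ch^{(d-1)(1-5\varepsilon)}$. For each of the other $O(\sqrt n)$ units, $\mathbb E_tr_i^2\le C$.

Normalising $\tilde p_t$ only centres its score. By Lemma A.1, the Fisher information of the path satisfies
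$$I(t)=\operatorname{Var}_t\Big(\sum_ir_i\Big)\le Cnh^{(d-1)(1-5\varepsilon)}.$$
It follows that
$$\|p_{\delta_n}-p_0\|_1\le\int_0^{\delta_n}\sqrt{I(t)}\,dt\le C(\log n)^{\gamma-(d-1)(1-5\varepsilon)(1-2\varepsilon)/4}.$$
This tends to zero if $\varepsilon$ is small enough, and Lemma C.4 identifies $p_0$ and $p_{\delta_n}$ as the required mixtures.

No estimate can be at distance less than $\delta_n/2$ from both parameter values. The error probabilities under the two mixtures therefore sum to at least $1-o(1)$, which proves the minimax bound. ∎

## Appendix D. Further Discussion of Section 5

### D.1 Proof of Theorem 5.1

We have
$$Q=\Pi-\rho(\Pi W+W^\top\Pi)+\rho^2W^\top\Pi W .$$
The middle term is supported on adjacent pairs. The last term vanishes on adjacent pairs, because they have no common neighbour. Taking row sums and using $W\mathbf 1=\mathbf 1$ proves (1).

Fix a cell $\mathcal C$, and let $p_B$ be the density of $U_B$. Its precision matrix is $Q_{BB}-Q_{BB^c}Q_{B^cB^c}^{-1}Q_{B^cB}$. For $i\in\mathcal C$, row $i$ of $Q_{BB^c}$ vanishes. Hence
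$$\partial_i\partial_jp_B(0)=-p_B(0)Q_{ij}\qquad(i\in\mathcal C,\ j\in B).$$
Also $|B|\le C\ell$ and $p_B(0)\ge c^\ell$. Each unit lies in at most $1+\Delta+\Delta^2$ of the sets $B$.

The derivatives of $K_b$ on $\mathbb R^B$ of order at most four are bounded by $(Cb)^{|B|+4}$. Apply Lemma A.3 to replace $e$ by $U$, Lemma A.1 to bound the variances, and Lemma A.2 to evaluate the means. Up to errors $O_p(\sqrt n(\log n)^{C\ell})$, we obtain
$$\hat\Gamma_1=\rho(\Sigma_1+\Sigma_2),\qquad\hat\Gamma_0=\Sigma_1+\rho^2\Sigma_2,$$
where
$$\Sigma_1=\sum_{\mathcal C}p_B(0)\sum_{i\in\mathcal C}\pi_i\ge c^\ell n,\qquad
\Sigma_2=\sum_{\mathcal C}p_B(0)\sum_{i\in\mathcal C}(W^\top\pi)_i .$$

The ratio $g=\Sigma_2/\Sigma_1$ is nonnegative and bounded, and $|g-1|\le\iota$. The function $g\mapsto\rho(1+g)/(1+\rho^2g)$ has derivative at most one in absolute value on $[0,\infty)$. Therefore
$$\Big|\frac{\hat\Gamma_1}{\hat\Gamma_0}-\frac{2\rho}{1+\rho^2}\Big|\le\iota+O_p\big(n^{-1/2}(\log n)^{C\ell}\big).$$
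The derivative of $2r/(1+r^2)$ is bounded away from zero on $[-\bar\rho,\bar\rho]$. This proves the general bound, and the first special case follows since $\iota=0$.

For the second special case, unit row sums give
$$\sum_{i\in\mathcal C}\{(W^\top\pi)_i-\pi_i\}=\sum_{i\in\mathcal C,\ k\notin\mathcal C}(\pi_kw_{ki}-\pi_iw_{ik}).$$
Only edges leaving $\mathcal C$ contribute. Rectangles with sides between $r$ and $2r$ thus have $\iota\le4\kappa^2/r$ and $\ell\le4r^2$. Take $r$ to be the integer part of a small multiple of $\sqrt{\log n/\log\log n}$. The stochastic term is then $O_p(n^{-1/4})$. ∎

### D.2 Proof of Theorem 5.2

In both lattices, a $3\times2$ block splits into the triangles $\{(0,0),(0,1),(1,1)\}$ and $\{(1,0),(2,0),(2,1)\}$. The units can therefore be partitioned into triangles. We use weights that are block diagonal for this partition.

In the first model, each block is a cyclic permutation matrix and the innovation variance is one. The precision of a block has eigenvalue $(1-\rho)^2$ on constants and $1+\rho+\rho^2$ on their orthogonal complement.

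In the second model, each off-diagonal weight in a block is $1/2$, the parameter is $\rho'$ and the variance is $\sigma^2$. The corresponding eigenvalues are $(1-\rho')^2/\sigma^2$ and $(1+\rho'/2)^2/\sigma^2$. The two precision matrices coincide when
$$\frac{1+\rho'/2}{1-\rho'}=\frac{\sqrt{1+\rho+\rho^2}}{1-\rho},\qquad\sigma=\frac{1-\rho'}{1-\rho}.$$
Since $\sqrt{1+\rho+\rho^2}>1+\rho/2$, the first equation has a unique solution $\rho'\in(\rho,1)$. ∎

## Appendix E. Further Discussion of Section 6

We prove Theorem 6.1. Constants may depend on the law of $(Y_1,V_1)$.

**Local densities.** Let $f_0$ be the density of $V_1$, and let $g(v)=\mathbb E[Y_1\mid V_1=v]$. Since $\zeta(0)<\infty$, both $f_0$ and $f_0g$ have bounded, continuously differentiable versions. Thus $g$ is continuously differentiable. It is not constant, because $\operatorname{Cov}(Y_1,V_1)\ne0$.

Let $B=\{i\}\cup N_i$ and $H=(R^{-1})_{BB}$. The inverse of $H$ is the Schur complement $R_{BB}-R_{BB^c}R_{B^cB^c}^{-1}R_{B^cB}$. Neumann series show that $H$ and $H^{-1}$ have bounded absolute row sums. We can write
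$$Z_B=HV_B+V^*,$$
where $V^*$ is independent of $(Y_i,V_B)$ and $\mathbb E\|V^*\|\le C$.

For $k=0,1$, let $p_{i,k}$ be the density of the signed measure $\mathbb E[Y_i^k\mathbf 1\{Z_B\in\cdot\}]$. Its Fourier transform is bounded in modulus by $\prod_{j\in B}\phi((H^\top\xi)_j)$. Change variables to $H^\top\xi$ in the inversion formula. This shows that $p_{i,k}$ and its gradient are continuous and uniformly bounded. It also shows that convolution with $K_b$ changes them by at most $C\zeta(cb)$ in supremum norm.

Furthermore,
$$p_{i,0}(z)=|\det H|^{-1}\,\mathbb E\prod_{j\in B}f_0\big((H^{-1}(z-V^*))_j\big).$$
For large $C$, the event $\|V^*\|\le C$ has probability at least $1/2$. Hence $p_{i,0}$ is bounded away from zero on each compact set, uniformly in $i$, $W$ and $\rho$.

**Identification.** The vectors $Z$ and $V$ determine one another, so $\mathbb E[Y_i\mid Z]=g(V_i)$. By continuity,
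$$p_{i,1}(z)=g\Big(z_i-\rho\sum_{j\in N_i}w_{ij}z_j\Big)\,p_{i,0}(z)\quad\text{for all }z .$$
Put $q_k(y,t)=n^{-1}\sum_ip_{i,k}(y,t\mathbf 1)$. Then $q_1=g(y-\rho t)\,q_0$, and
$$J=(J_y,J_t)=q_0\nabla q_1-q_1\nabla q_0=q_0^2\,g'(y-\rho t)\,(1,-\rho).$$
Thus $J_t=-\rho J_y$. Since $|g'|$ is bounded away from zero on some interval, we also have $\|J_y\|_{L^2(\nu)}\ge c$.

**Sampling error.** Replace $(Y_l,V_l)$ by an independent copy $(Y'_l,V'_l)$. By (2), this changes $Z$ by at most $C|V_l-V'_l|$ in $\ell_1$ norm. At any point $(y,t)$, it therefore changes $\hat q_k$ and $\nabla\hat q_k$ by at most
$$Cn^{-1}b^{\Delta+3}(1+|V_l-V'_l|).$$
The Efron–Stein inequality bounds their variances by $Cb^{2\Delta+6}/n$.

Their biases are at most $C\zeta(cb)$, their means are bounded, and their values are at most $Cb^{\Delta+2}$. Expanding the products in $\hat J$ gives
$$\|\hat J-J\|_{L^2(\nu)}=O_p\big(n^{-1/2}b^{2\Delta+5}+\zeta(cb)\big)=o_p(1).$$
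Finally, Cauchy–Schwarz gives, with probability tending to one,
$$|\hat\rho_{LAG}-\rho|\le\frac{\|\hat J_t+\rho\hat J_y\|_{L^2(\nu)}}{\|\hat J_y\|_{L^2(\nu)}}\le C\|\hat J-J\|_{L^2(\nu)} .\qquad∎$$
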